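\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title{An elementary proof of the Shangguan--Tamo theorem\\ on degenerate Tur\'an densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $f_r(n,3r-4,3)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices in which every three edges span at least $3r-3$ vertices. Glock (for $r=3$) and Shangguan and Tamo (for $r\ge4$) proved that
$$\lim_{n\to\infty}\frac{f_r(n,3r-4,3)}{n^2}=\frac1{r^2-r-1}.$$
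Earlier proofs of the lower bound rest on general theorems about near-perfect packings. We give a short self-contained proof for all $r\ge3$ that uses no packing theorem, no probability and no induction. The hypergraph is written down directly in a finite affine plane, and its properties are checked by linear algebra.
\end{abstract}

\section{Introduction}

\noindent A Tur\'an-type problem asks how many edges a hypergraph can have when certain small configurations are forbidden. If the answer is a vanishing fraction of all possible edges, the problem is called degenerate, and its leading constant is then seldom known. This note concerns a problem of Brown, Erd\H{o}s and S\'os \cite{BES} for which the constant is known, and shows that it can be found by elementary means.

We identify an $r$-uniform hypergraph (an {\it $r$-graph}) with its set of edges. It is {\it $\G_r(v,e)$-free} if no $e$ distinct edges have a union of size at most $v$. Write $f_r(n,v,e)$ for the largest size of such an $r$-graph on $n$ vertices. It was shown in \cite{BES} that $f_r(n,er-(e-1)k,e)=\Theta(n^k)$ for fixed $r>k\ge2$ and $e\ge2$. Following \cite{ST}, the limit
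$$\pi_d(r,k,e):=\lim_{n\to\infty}\frac{f_r(n,er-(e-1)k,e)}{n^k},$$
when it exists, is called the {\it degenerate Tur\'an density}. For $e=2$ its value is given by R\"odl's packing theorem \cite{Rodl}. Our subject is the case $k=2$, $e=3$.

\vspace{5pt}

\noindent{\it\textbf{Notations.}} A {\it pair} is a set of size two, and $[t]:=\{1,\ldots,t\}$. The integer $r\ge3$ is fixed throughout, and we put
$$s:=2r-2\qquad\text{and}\qquad m:=2\binom r2-1=r^2-r-1.$$

\subsection{The value of $\pi_d(r,2,3)$}

\noindent We give a new proof of the following result. The case $r=3$ is due to Glock \cite{Glock}, and the case $r\ge4$ is the main theorem of Shangguan and Tamo \cite{ST}.

\begin{theorem}[\cite{Glock,ST}]\label{main}
For every integer $r\ge3$, the limit $\pi_d(r,2,3)$ exists, and
$$\pi_d(r,2,3)=\lim_{n\to\infty}\frac{f_r(n,3r-4,3)}{n^2}=\frac1{r^2-r-1}.$$
\end{theorem}

The constant comes from a single configuration. A {\it diamond} is an $r$-graph $D=\{A,B\}$ with $|A\cap B|=2$. Its vertex set $V(D)=A\cup B$ has size $s$. It {\it covers} the $m$ pairs that lie in $A$ or in $B$, and leaves the other pairs in $V(D)$ uncovered.

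\begin{definition}\label{induced}
A list $D_1,\ldots,D_N$ of diamonds is an {\em induced packing} if, whenever $i\ne j$, no pair covered by $D_i$ is contained in $V(D_j)$.
\end{definition}

As in \cite{GJKKLP}, the lower bound reduces in a few lines to finding an induced packing of about $\binom n2/m$ diamonds on $n$ vertices. The whole difficulty lies in producing this packing, which we do as follows.

\begin{construction}[Outline]\label{outline}
Let $p$ be a large prime and let $q$ be a suitable power of $p$.
\begin{itemize}
\item[\rm(1)] Color each non-vertical pair of points of $\F_q^2$ by the image of its slope under a fixed linear map $\F_q\to\F_p$. Every color pattern on $s$ points then occurs (Subsection \ref{coloring}).
\item[\rm(2)] Choose a set $\Gamma$ of color-preserving affine maps, no two of which send a colored pair to the same place (Subsection \ref{maps}).
\item[\rm(3)] Split almost all nonzero colors into sets of size $m$. For each set, take one diamond whose covered pairs have exactly these colors and whose other pairs have color $0$. Output the images of these diamonds under $\Gamma$ (Subsection \ref{finish}).
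\end{itemize}
\end{construction}

The construction needs only basic facts about finite fields. To pass from $n=q^2$ to all $n$ we quote the prime number theorem, which is merely a convenience (see Remark \ref{noprimes}).

\subsection{Outline of the paper}

\noindent Section \ref{related} compares the argument with earlier ones and records where its ingredients come from. Sections \ref{upper} and \ref{lower} contain the complete proofs of the upper and the lower bound.

\section{Related work}\label{related}

\subsection{Earlier proofs of Theorem \ref{main}}

\noindent The proof in \cite{ST} is an induction on $r$ that starts from Glock's construction. Each step builds an auxiliary graph and applies to it the induced packing theorem of Frankl and F\"uredi \cite{FF}, which depends on the R\"odl nibble.

Glock, Joos, Kim, K\"uhn, Lichev and Pikhurko \cite{GJKKLP} removed the induction by packing diamonds directly. They reserve a sparse random set of pairs to serve as the uncovered pairs, and then invoke the conflict-free matching theorem of \cite{DPmatch,GJKKL}. Their argument determines $\pi_d(r,k,3)$ for all $r>k\ge2$. It thus supersedes the lower bound of \cite{ST} for $k\ge3$, a case that we do not treat.

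For $k=2$ one can also apply the theorem of \cite{FF} to the graph of pairs covered by one diamond. This is the shortest route we know through existing results, but it still leaves the packing to the nibble. We take from \cite{GJKKLP} both the use of diamonds and the idea of a reserved set of pairs, which here is the color class $0$. What is new is that the random choice, the concentration estimates and the matching theorem are all replaced by Lemmas \ref{patterns} and \ref{sharp} below.

The limit $\pi_d(r,2,e)$ is now known to exist for every $e$ \cite{DPlimit,Sh}, and many more of its values have been found. See \cite{GKLPS}, whose term ``diamond'' we use, and the account in \cite{BPSWZ}, which includes the recent results of Chao, Huang and Liu. The lower bounds in these works go through the packing theorem of \cite{GJKKLP}. This is also true of the finite field construction in \cite{BPSWZ}, which supplies the hypergraph to be packed.

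\subsection{Algebraic constructions of packings}

\noindent The scheme of Construction \ref{outline}, in which base blocks with prescribed colors are moved by color-preserving maps, is that of Wilson's cyclotomic method \cite{W72,W76}. There a pair in $\F_q$ is colored by the multiplicative coset of its difference, and the base blocks are shown to exist by a second moment estimate (or, in later treatments, by character sums). With our coloring of slopes they are given by a formula. Cosets of a hyperplane and linear maps with prescribed values were also used by Wilson \cite{W75}, to reduce the index of a design.

Explicit near-optimal packings of complete hypergraphs were constructed by Kuzjurin \cite{Kuz}. Cohen and Tuza \cite{CT} used Kneser graphs and hypergraphs to obtain graphs with $\binom n2-o(n^2)$ edges that decompose into induced copies of any given graph.

\section{Proof of Theorem \ref{main}, the upper bound}\label{upper}

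\noindent We count covered pairs as in \cite{ST}, grouping the edges in the manner of \cite{GJKKLP}.

Let $\HH$ be a $\G_r(3r-4,3)$-free $r$-graph on $n$ vertices. Call two distinct edges {\it partners} if they share at least two vertices. An edge together with two partners would span at most $r+2(r-2)=3r-4$ vertices. Hence $\HH$ splits into single edges and couples of partners, and no pair of vertices is covered by two different parts.

Suppose that a couple $A,B$ has $|A\cap B|\ge3$. Then no third edge meets $A\cup B$, since the three edges would span at most $(2r-3)+(r-1)=3r-4$ vertices. Such couples are therefore vertex disjoint, and contain at most $n$ edges in total.

The remaining parts are, say, $a$ single edges and $b$ diamonds. As $\binom r2>m/2$,
$$\binom n2\ge a\binom r2+bm\ge(a+2b)\frac m2 .$$
Thus $|\HH|\le a+2b+n\le n^2/m+n$. \hfill$\square$

\section{Proof of Theorem \ref{main}, the lower bound}\label{lower}

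\subsection{From induced packings to sparse hypergraphs}

\begin{lemma}\label{free}
The union of an induced packing $D_1,\ldots,D_N$ is a $\G_r(3r-4,3)$-free $r$-graph with $2N$ edges.
\end{lemma}

\begin{proof}
For $i\ne j$, each edge of $D_i$ has at most one vertex in $V(D_j)$. In particular the $2N$ edges are distinct. Take any three of them. If two belong to the same $D_j$, the three span at least $(2r-2)+(r-1)=3r-3$ vertices. Otherwise any two share at most one vertex, and again the three span at least $3r-3$ vertices.
\end{proof}

\subsection{Coloring the pairs of the plane}\label{coloring}

\noindent Let $p>m$ be a prime, so that $p$ is odd. Put $\ell:=2^{s+1}$ and $q:=p^{\ell}$, and fix a nonzero $\F_p$-linear map $L:\F_q\to\F_p$. To each pair of points $(x,y),(x',y')\in\F_q^2$ with $x\ne x'$ we give the {\it color}
$$L\Big(\frac{y-y'}{x-x'}\Big)\in\F_p,$$
which does not depend on the order of the two points. Pairs with $x=x'$ are not colored.

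\begin{lemma}\label{patterns}
For any elements $c_{ij}\in\F_p$, $1\le i<j\le s$, there are points $P_1,\ldots,P_s\in\F_q^2$ with distinct first coordinates such that each pair $\{P_i,P_j\}$ has color $c_{ij}$.
\end{lemma}

\begin{proof}
Write $\F_q=\F_p(\theta)$, so that $1,\theta,\ldots,\theta^{\ell-1}$ is a basis of $\F_q$ over $\F_p$. The elements $w_i:=\theta^{2^i}$, $i\in[s]$, are distinct members of this basis. By the uniqueness of binary expansions, so are the products $w_iw_j=\theta^{2^i+2^j}$ with $i<j$. Hence some linear map $\F_q\to\F_p$ sends $w_iw_j$ to $c_{ij}$ for all $i<j$.

There are exactly $q$ linear maps $\F_q\to\F_p$, and the $q$ maps $z\mapsto L(\mu z)$, $\mu\in\F_q$, are distinct because $L\ne0$. So there is a $\mu$ with $L(\mu w_iw_j)=c_{ij}$ for all $i<j$. Take $P_i:=(1/w_i,\,-\mu w_i)$. The slope of $\{P_i,P_j\}$ is
$$\frac{\mu(w_j-w_i)}{1/w_i-1/w_j}=\mu w_iw_j,$$
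so its color is $c_{ij}$.
\end{proof}

\subsection{A set of color-preserving maps}\label{maps}

\noindent Let $\Lambda\subseteq\F_q\setminus\{0\}$ contain exactly one of $\lambda,-\lambda$ for each $\lambda\ne0$. Let $\Gamma$ be the set of permutations of $\F_q^2$ of the form
$$g(x,y)=\lambda\cdot(x,\;y+\sigma x)+(a,b),\qquad\lambda\in\Lambda,\quad\sigma\in\ker L,\quad a,b\in\F_q .$$
Different parameters give different maps, so
\begin{equation}\label{size}
|\Gamma|=\frac{q-1}2\cdot\frac qp\cdot q^2 .
\end{equation}

\begin{lemma}\label{sharp}
If $T$ is a colored pair, then the pairs $g(T)$, $g\in\Gamma$, are distinct and have the same color as $T$.
\end{lemma}

\begin{proof}
Write $T=\{P,P'\}$ and $P-P'=u\cdot(1,\tau)$, where $u\ne0$ and $\tau$ is the slope of $T$. Then
$$g(P)-g(P')=\lambda u\cdot(1,\;\tau+\sigma).$$
Thus $g(T)$ has slope $\tau+\sigma$ and color $L(\tau+\sigma)=L(\tau)$.

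It remains to recover $g$ from the unordered pair $g(T)$. Its slope determines $\sigma$. The first coordinates of its points differ by $\pm\lambda u$, and this determines $\lambda\in\Lambda$. Since $\lambda u\ne-\lambda u$, we can now tell which of the two points is $g(P)$, and that point determines $(a,b)$.
\end{proof}

\subsection{Establishing the lower bound}\label{finish}

\noindent Let $t:=\lfloor(p-1)/m\rfloor\ge(p-m)/m$, and choose disjoint $m$-subsets $C_1,\ldots,C_t$ of $\F_p\setminus\{0\}$. By Lemma \ref{patterns}, for each $i\in[t]$ there is a diamond $D_i$ in $\F_q^2$ such that
\begin{itemize}
\item[(i)] the $m$ pairs covered by $D_i$ receive the $m$ colors of $C_i$, each color once;
\item[(ii)] every other pair in $V(D_i)$ has color $0$.
\end{itemize}

\begin{lemma}\label{packing}
The diamonds $g(D_i)$, indexed by $(i,g)\in[t]\times\Gamma$, form an induced packing.
\end{lemma}

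\begin{proof}
Suppose that a pair covered by $g(D_i)$ lies in the vertex set of $h(D_j)$. Then $g(T)=h(T')$ for some pair $T$ covered by $D_i$ and some pair $T'\subseteq V(D_j)$. By Lemma \ref{sharp}, $T$ and $T'$ have the same color. This color lies both in $C_i$ and in $C_j\cup\{0\}$, so $j=i$. Now (i) and (ii) give $T'=T$. Hence $g(T)=h(T)$, and Lemma \ref{sharp} gives $g=h$.
\end{proof}

By Lemmas \ref{free} and \ref{packing} and by \eqref{size},
\begin{equation}\label{count}
f_r(q^2,3r-4,3)\ge2t|\Gamma|\ge\Big(1-\frac mp\Big)\Big(1-\frac1q\Big)\frac{q^4}m .
\end{equation}
The prime number theorem implies that the largest prime not exceeding $x$ is $(1-o(1))x$ as $x\to\infty$. Given a large $n$, let $p$ be the largest prime not exceeding $n^{1/(2\ell)}$. Since $\ell$ depends only on $r$, we have $q^2=p^{2\ell}\le n$ and $q^2=(1-o(1))n$. Adding isolated vertices, we obtain from \eqref{count} that
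$$f_r(n,3r-4,3)\ge(1-o(1))\frac{n^2}{r^2-r-1}.$$
Together with Section \ref{upper}, this proves Theorem \ref{main}. \hfill$\square$

\begin{remark}\label{noprimes}\rm
The prime number theorem can be replaced by the standard inflation of a packing by a transversal design. Fix $p$ and let $M\equiv1\pmod{s!}$. Replace each diamond of Lemma \ref{packing}, with vertices $P_1,\ldots,P_s$, by its $M^2$ copies with vertices $(P_i,\alpha+i\beta)\in\F_q^2\times\mathbb Z_M$, $i\in[s]$, where $\alpha,\beta\in\mathbb Z_M$.

If a pair covered by one copy lies in the vertex set of a second, then projecting to $\F_q^2$ shows that both come from the same diamond. They also have the same $(\alpha,\beta)$, because $i-j$ is invertible modulo $M$ for distinct $i,j\in[s]$. We therefore have an induced packing of $M^2t|\Gamma|$ diamonds on $Mq^2$ vertices. The numbers $Mq^2$ form an arithmetic progression, so
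$$\liminf_{n\to\infty}\frac{f_r(n,3r-4,3)}{n^2}\ge\frac{2t|\Gamma|}{q^4}.$$
Letting $p\to\infty$ and using \eqref{count} gives the lower bound $1/m$. In this form the proof needs only that there are infinitely many primes.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BPSWZ}
L.~Bodn\'ar, O.~Pikhurko, S.~Sun, Y.~Wang, and J.~Zeng.
The quadratic Brown--Erd\H{o}s--S\'os problem for 3-uniform hypergraphs with 8 and 9 edges.
{\em arXiv preprint arXiv:2610.03323}, 2026.

\bibitem{BES}
W.~G. Brown, P.~Erd\H{o}s, and V.~T. S\'os.
Some extremal problems on $r$-graphs.
In {\em New directions in the theory of graphs}, pages 53--63. Academic Press, New York, 1973.

\bibitem{CT}
N.~Cohen and Zs.~Tuza.
Induced decompositions of highly dense graphs.
{\em J. Graph Theory}, 78:97--107, 2015.

\bibitem{DPmatch}
M.~Delcourt and L.~Postle.
Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings.
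{\em arXiv preprint arXiv:2204.08981}, 2022.

\bibitem{DPlimit}
M.~Delcourt and L.~Postle.
The limit in the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os exists for all $k\ge2$.
{\em Proc. Amer. Math. Soc.}, 152:1881--1891, 2024.

\bibitem{FF}
P.~Frankl and Z.~F\"uredi.
Colored packing of sets.
In {\em Combinatorial design theory}, volume 149 of {\em North-Holland Math. Stud.}, pages 165--177. North-Holland, Amsterdam, 1987.

\bibitem{Glock}
S.~Glock.
Triple systems with no three triples spanning at most five points.
{\em Bull. London Math. Soc.}, 51:230--236, 2019.

\bibitem{GJKKL}
S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, and L.~Lichev.
Conflict-free hypergraph matchings.
{\em J. London Math. Soc.}, 109:e12899, 2024.

\bibitem{GJKKLP}
S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn, L.~Lichev, and O.~Pikhurko.
On the $(6,4)$-problem of Brown, Erd\H{o}s, and S\'os.
{\em Proc. Amer. Math. Soc. Ser. B}, 11:173--186, 2024.

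\bibitem{GKLPS}
S.~Glock, J.~Kim, L.~Lichev, O.~Pikhurko, and S.~Sun.
On the $(k+2,k)$-problem of Brown, Erd\H{o}s and S\'os for $k=5,6,7$.
{\em arXiv preprint arXiv:2403.04474}, 2024.

\bibitem{Kuz}
N.~N. Kuzjurin.
Explicit constructions of R\"odl's asymptotically good packings and coverings.
{\em Combin. Probab. Comput.}, 9:265--276, 2000.

\bibitem{Rodl}
V.~R\"odl.
On a packing and covering problem.
{\em European J. Combin.}, 6:69--78, 1985.

\bibitem{Sh}
C.~Shangguan.
Degenerate Tur\'an densities of sparse hypergraphs II: a solution to the Brown--Erd\H{o}s--S\'os problem for every uniformity.
{\em SIAM J. Discrete Math.}, 37:1920--1929, 2023.

\bibitem{ST}
C.~Shangguan and I.~Tamo.
Degenerate Tur\'an densities of sparse hypergraphs.
{\em J. Combin. Theory Ser. A}, 173:105228, 2020.

\bibitem{W72}
R.~M. Wilson.
Cyclotomy and difference families in elementary abelian groups.
{\em J. Number Theory}, 4:17--47, 1972.

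\bibitem{W75}
R.~M. Wilson.
An existence theory for pairwise balanced designs, III: Proof of the existence conjectures.
{\em J. Combin. Theory Ser. A}, 18:71--79, 1975.

\bibitem{W76}
R.~M. Wilson.
Decompositions of complete graphs into subgraphs isomorphic to a given graph.
{\em Congr. Numer.}, 15:647--659, 1976.

\end{thebibliography}
}

\end{document}
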